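# Simplicity of reduced group and groupoid Banach algebras: a converse and a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phillips proved that if a discrete group $G$ is C\*-simple, then its reduced algebras on $\ell^p$ for $1<p<\infty$, on reflexive Orlicz spaces, and on certain Lorentz spaces are simple. We prove the converse. More generally, for every Hausdorff étale groupoid and every symmetric sequence norm, we determine when the reduced Banach algebra is simple. In particular, simplicity of a reduced groupoid $L^p$-operator algebra does not depend on $p\in(1,\infty)$. The main step also gives a C\*-algebraic result: if $C^*_r(G)$ is not simple, then one of its proper ideals contains a nonzero element of $\mathbb Z[G]$.

## 1. Introduction

### Setting

A *symmetric norm* $E$ is a norm on the finitely supported complex sequences that is invariant under permutations and under multiplication of the coordinates by scalars of modulus one. Such a norm is monotone in $|\xi|$. It defines a norm on the space $c_{00}(\Omega)$ of finitely supported functions on any set $\Omega$.

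Let $\xi^{\oplus n}$ denote a sum of $n$ disjointly supported copies of $\xi$, and put
$$c_n=\inf_{\xi\ne0}\frac{\|\xi^{\oplus n}\|_E}{\|\xi\|_E},\qquad d_n=\sup_{\xi\ne0}\frac{\|\xi^{\oplus n}\|_E}{\|\xi\|_E}.$$
Then $1\le c_n\le d_n\le n$, $c_{mn}\ge c_mc_n$ and $d_{mn}\le d_md_n$. The *Boyd indices* $p_E,q_E$ are given by
$$\frac1{p_E}=\inf_{n\ge2}\frac{\log d_n}{\log n},\qquad \frac1{q_E}=\sup_{n\ge2}\frac{\log c_n}{\log n}.$$
We say that $E$ has *nontrivial indices* if $p_E>1$ and $q_E<\infty$, that is, if some $d_n<n$ and some $c_n>1$. Otherwise $E$ has *a trivial index*. Both indices of $\ell^p$ equal $p$.

Throughout, $\mathcal G$ is a locally compact Hausdorff étale groupoid with unit space $X\neq\emptyset$. No countability is assumed. We write $\mathcal G_x=s^{-1}(x)$, and $\mathcal G_x^x$ for the isotropy group at $x$. The groupoid is *minimal* if all orbits in $X$ are dense, and *effective* if the interior of its isotropy is $X$. Discrete groups are the case where $X$ is a point.

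The convolution algebra $C_c(\mathcal G)$ acts on $c_{00}(\mathcal G)$ by
$$\lambda(a)\delta_\omega=\sum_{\gamma\in\mathcal G_{r(\omega)}}a(\gamma)\delta_{\gamma\omega}.$$
Let $\|a\|_E$ be the operator norm of $\lambda(a)$ with respect to $E$, and let $F^E_r(\mathcal G)$ be the completion. For $E=\ell^p$ we write $\|a\|_p$ and $F^p_r(\mathcal G)$. Thus $F^2_r(\mathcal G)=C^*_r(\mathcal G)$. The completion in the norm $\max(\|a\|_p,\|a^*\|_p)$ is denoted by $B^{p,*}_r(\mathcal G)$.

Ideals of Banach algebras are closed and two-sided, and traces are bounded. A completion has the *intersection property* if each nonzero ideal has nonzero intersection with $C_0(X)$.

### Previously known results

Hejazian and Pooya [HP] proved that $F^p_r(G)$ is simple for countable Powers groups and $1<p<\infty$, and treated crossed products by these groups.

Phillips [Ph], building on [KK, Ha], proved that simplicity of $C^*_r(G)$ implies simplicity of $F^p_r(G)$ and $B^{p,*}_r(G)$ for $1<p<\infty$. For countable $G$ he obtained the same conclusion on reflexive Orlicz spaces and on the Lorentz spaces $\ell^{p,r}$ with $1<r<p<\infty$. He proved the corresponding implications for uniqueness of the trace. He left open the converse implications, the case of nonreflexive Orlicz spaces (the question ending his Section 4), and the case of general Lorentz spaces.

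Bardadyn, Kwaśniewski and McKee [BKM] proved that reduced Banach algebras of effective groupoids have the intersection property. For $F^p_r(\mathcal G)$ they showed that effectiveness is necessary if $p\in\{1,\infty\}$, or if $\mathcal G$ is amenable and second countable.

For C\*-algebras, simplicity is characterized in [KK, BKKO, Ha, Ke] for groups and in [KKLRU] for groupoids. Recent characterizations in terms of isotropy groups are in [BK, Bol]. These results do not by themselves produce ideals in $F^p_r$. An ideal of $C^*_r(G)$ might miss a given dense subalgebra, and a nonisometric homomorphism of Banach algebras can be injective.

### New results

**Theorem A.** *Let $G\ne\{1\}$ be a discrete group and $E$ a symmetric norm.*

1. *$F^E_r(G)$ is simple if and only if $C^*_r(G)$ is simple and $E$ has nontrivial indices.*
2. *$F^E_r(G)$ has a unique unital trace if and only if $G$ has no nontrivial amenable normal subgroup and $E$ has nontrivial indices.*
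3. *If $G$ is infinite and $E$ has a trivial index, then $F^E_r(G)=\ell^1(G)$ isometrically.*

*For $1<p<\infty$, the criteria for $B^{p,*}_r(G)$ are the same as those for $F^p_r(G)$. In particular, either algebra is simple if and only if $C^*_r(G)$ is.*

**Theorem B.** *Let $\mathcal G$ be a Hausdorff étale groupoid and $E$ a symmetric norm.*

1. *If $E$ has nontrivial indices, then $F^E_r(\mathcal G)$ has the intersection property if and only if $C^*_r(\mathcal G)$ does, and it is simple if and only if $C^*_r(\mathcal G)$ is. The same holds for $B^{p,*}_r(\mathcal G)$, $1<p<\infty$.*
2. *If $E$ has a trivial index, then $F^E_r(\mathcal G)$ has the intersection property if and only if $\mathcal G$ is effective. It is simple if and only if $\mathcal G$ is effective and minimal.*

The converse implications rest on the following theorem.

**Theorem C.**

1. *If $C^*_r(\mathcal G)$ fails the intersection property, then some nonzero $a\in C_c(\mathcal G)$ generates an ideal of $C^*_r(\mathcal G)$ having zero intersection with $C_0(X)$. The same element does so in $F^E_r(\mathcal G)$ for every $E$.*
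2. *A discrete group $G$ is C\*-simple if and only if $\mathbb Z[G/H]$ is a faithful $\mathbb Z[G]$-module for every amenable subgroup $H$. If $G$ is not C\*-simple, then a proper ideal of $C^*_r(G)$ contains a nonzero element of $\mathbb Z[G]$.*

The next statement settles the Orlicz and Lorentz cases left open in [Ph].

**Corollary D.** *Let $G\neq\{1\}$ be a discrete group.*

1. *Let $E$ be the norm given by a nondegenerate Orlicz function $M$. Then $F^E_r(G)$ is simple if and only if $G$ is C\*-simple and $\ell^M$ is reflexive.*
2. *Let $E$ be the norm of a Lorentz space $d(\beta,p)$, $1\le p<\infty$, and put $\sigma(k)=\beta_1+\dots+\beta_k$. Then $F^E_r(G)$ is simple if and only if $G$ is C\*-simple and, for some $n$,*
$$1<\inf_k\frac{\sigma(nk)}{\sigma(k)}\le\sup_k\frac{\sigma(nk)}{\sigma(k)}<n^p.$$

For example, if $\beta_k=1/k$, then $d(\beta,2)$ is reflexive, but the associated algebra is $\ell^1(G)$ for every infinite $G$.

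To my knowledge these results are new apart from the implications credited above. In particular, the "if" directions of Theorem B(2) are in [BKM]. Twisted and non-Hausdorff groupoids are not treated here.

### Method

We construct a boundary $Y$ whose points are means on $\mathcal G$. The construction follows the theory of irreducible affine flows of Furstenberg and Glasner [Gl]; compare [KK, KKLRU].

If the action on $Y$ is topologically free, we use the estimate of Powers [Po], after a Hahn–Banach argument in the spirit of [Ha, Ke, AU].

If it is not, we cover $Y$, locally over $X$, by finitely many open sets of fixed points that *have a point in common*. This common point is an invariant mean, so it supplies Følner sets. A count of linear equations, as in Tamari's proof of the Ore condition [Ta], then gives a compactly supported element acting as zero on $c_{00}(Y)$. Finite stabilizers need a separate argument. Linear equations over cosets, and the distinction between finite and infinite subgroups, also appear in work on singular ideals and quasi-regular representations [BGHL, Hu].

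The proofs of Theorems A–C use only standard functional analysis.

**Notation.** A *bisection* is always open. For a bisection $S$ and $x\in s(S)$, let $S(x)$ be the arrow of $S$ with source $x$. Put $S\omega=S(r(\omega))\omega$ when $r(\omega)\in s(S)$. For $h\in C_c(s(S))$, put $h_S=(h\circ s)1_S\in C_c(\mathcal G)$. When we shrink the common source of some bisections, we restrict the bisections accordingly. The usual inner product on $c_{00}$ is $\langle\cdot,\cdot\rangle$, and $p'$ is the exponent conjugate to $p$.

## 2. Norms

Let $A$ be the completion of $C_c(\mathcal G)$ in a submultiplicative norm $\|\cdot\|$. We consider three conditions.

**(A1)** $\sup|a|\le\|a\|$, with equality if $a$ is supported in a bisection. The resulting contraction $A\to C_0(\mathcal G)$, written $b\mapsto\hat b$, is injective.

**(A2)** $|\langle\lambda(a)1_F,1_F\rangle|\le|F|\,\|a\|$ for all $a\in C_c(\mathcal G)$ and all finite $F\subseteq\mathcal G$.

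**(A3)** There are $p,q\in(1,\infty)$ and $C$ such that $\|a\|\le C\max(\|a\|_p,\|a\|_q)$ for all $a\in C_c(\mathcal G)$.

**Lemma 2.1.** *Every $F^E_r(\mathcal G)$ satisfies (A1) and (A2). It satisfies (A3) if $E$ has nontrivial indices. For $1<p<\infty$, $B^{p,*}_r(\mathcal G)$ satisfies all three conditions.*

*Proof.* (A1). If $a$ is supported in a bisection, then $\lambda(a)$ is a weighted partial permutation, so $\|a\|_E\le\sup|a|$. A partition of unity shows that $\|a\|_E$ is always finite. The values of $a$ are matrix entries of $\lambda(a)$, so $\sup|a|\le\|a\|_E$.

Suppose $(a_n)$ is Cauchy and tends uniformly to $0$. For $\xi\in c_{00}(\mathcal G)$ and finite $F$ we have $1_F\lambda(a_m)\xi\to0$. Hence
$$\|1_F\lambda(a_n)\xi\|_E\le\limsup_m\|a_n-a_m\|_E\,\|\xi\|_E.$$
Thus $\|a_n\|_E\to0$, which proves injectivity.

(A2). Averaging $1_F\zeta$ over the permutations of $F$ gives $|\langle\zeta,1_F\rangle|\,\|1_F\|_E\le|F|\,\|\zeta\|_E$. Take $\zeta=\lambda(a)1_F$.

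(A3). This is a case of Boyd's interpolation theorem [Bo1], and we include the proof. By the multiplicative inequalities for $c_n$ and $d_n$, there is $m$ with $1<c_m\le d_m<m$. Choose $p,q\in(1,\infty)$ with $d_m<m^{1/p}$ and $m^{1/q}<c_m$.

Let $T$ be an operator on $c_{00}(\mathcal G)$ that is contractive for both $\ell^p$ and $\ell^q$. Write $\xi^\downarrow$ for the decreasing rearrangement of $|\xi|$. Given $k$, split $\xi=\xi_1+\xi_2$, where $\xi_1$ consists of the $k$ coordinates of largest modulus. Averaging over the $k$ largest coordinates of $|T\xi|$ and using Hölder's inequality gives
$$(T\xi)^\downarrow(k)\le k^{-1/p}\|\xi_1\|_p+k^{-1/q}\|\xi_2\|_q.$$
Divide the indices of $\xi^\downarrow$ into the intervals $(km^{-j-1},km^{-j}]$ and $(km^j,km^{j+1}]$, $j\ge0$. We obtain
$$(T\xi)^\downarrow(k)\le\sum_{j\ge0}m^{-j/p}\,\xi^\downarrow\big(\lceil k/m^{j+1}\rceil\big)+\sum_{j\ge0}m^{(j+1)/q}\,\xi^\downarrow(m^jk).$$

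The sequence $k\mapsto\xi^\downarrow(\lceil k/m^{j+1}\rceil)$ consists of $m^{j+1}$ copies of $\xi^\downarrow$, so its norm is at most $d_m^{j+1}\|\xi\|_E$. Repeating each term of $k\mapsto\xi^\downarrow(m^jk)$ exactly $m^j$ times gives a sequence dominated by $\xi^\downarrow$. So $k\mapsto\xi^\downarrow(m^jk)$ has norm at most $c_m^{-j}\|\xi\|_E$. Therefore
$$\|T\xi\|_E\le\Big(\sum_{j\ge0} m^{-j/p}d_m^{j+1}+\sum_{j\ge0} m^{(j+1)/q}c_m^{-j}\Big)\|\xi\|_E,$$
and both series converge.

Finally, $\|a^*\|_p=\|a\|_{p'}$ by duality, and (A1) and (A2) pass to the maximum of two norms. This proves the assertion about $B^{p,*}_r(\mathcal G)$. ∎

**Lemma 2.2.** *If $G$ is an infinite group and $E$ has a trivial index, then $\|a\|_E=\sum_g|a(g)|$ for all $a\in\mathbb C[G]$.*

*Proof.* The inequality $\le$ is clear. Let $P$ be the support of $a\neq0$, let $n=|P|$, and let $t=\max|a|$.

Suppose first that $d_k=k$ for all $k$. Given $\varepsilon>0$, choose $\xi$ with $\|\xi\|_E=1$ and $\|\xi^{\oplus n}\|_E>n-\varepsilon$. Place $\xi$ on points $g_1,\dots,g_l\in G$ chosen so that $g_{i+1}\notin P^{-1}P\{g_1,\dots,g_i\}$. The translates $\lambda(g)\xi$, $g\in P$, then have disjoint supports. Hence
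$$\|\lambda(a)\xi\|_E=\Big\|\sum_{g\in P}|a(g)|\lambda(g)\xi\Big\|_E\ge t(n-\varepsilon)-\sum_{g\in P}(t-|a(g)|)=\sum_g|a(g)|-t\varepsilon.$$

Now suppose that $c_k=1$ for all $k$, and let $E'$ be the dual symmetric norm. Choose $\xi$ with $\|\xi\|_E=1$ and $\|\xi^{\oplus k}\|_E<1+\varepsilon$. Choose a finitely supported $\eta$ with $\|\eta\|_{E'}=1=\langle\xi,\eta\rangle$. Then $\|\eta^{\oplus k}\|_{E'}\ge k/(1+\varepsilon)$. So the first case applies to $E'$, and $\|a\|_E\ge\|a^*\|_{E'}=\sum_g|a(g)|$. ∎

**Lemma 2.3.** *Under (A1), $A$ is simple if and only if it has the intersection property and $\mathcal G$ is minimal.*

*Proof.* Let $X_0\subsetneq X$ be nonempty, closed and invariant. The functions vanishing on $s^{-1}(X_0)$ form a nonzero ideal of $C_c(\mathcal G)$, and its closure is proper by (A1). So simplicity implies minimality. It trivially implies the intersection property.

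Conversely, for any ideal $I$ we have $I\cap C_0(X)=C_0(O)$ with $O$ open. Conjugation by functions supported in bisections shows that $O$ is invariant. If $I\ne0$, the two hypotheses give $O=X$. Then $I\supseteq C_c(X)C_c(\mathcal G)=C_c(\mathcal G)$, so $I=A$. ∎

## 3. A boundary made of means

A *$\mathcal G$-space* will mean a locally compact Hausdorff space $Z$ with a continuous $\mathcal G$-action whose anchor map $\pi\colon Z\to X$ is proper and surjective. An example is $X$ itself. Write $Z_x=\pi^{-1}(x)$, $Z_W=\pi^{-1}(W)$ and $Sz=S(\pi(z))z$. Since $\pi$ is a closed map, we have:

**(P)** An open set containing $Z_x$ contains $Z_W$ for some open neighbourhood $W$ of $x$.

For $z\in Z_x$, let $N_z$ consist of the arrows in $\mathcal G_x^x$ that lie in a bisection fixing a neighbourhood of $z$ pointwise. This is a subgroup, and $N_{\gamma z}=\gamma N_z\gamma^{-1}$. We call $Z$ *topologically free* if all the groups $N_z$ are trivial. Thus $X$ is topologically free exactly when $\mathcal G$ is effective.

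### Construction

A *mean* is a state on $\ell^\infty(\mathcal G)$, where $\mathcal G$ is regarded as a set. We write $m(D)=m(1_D)$, and give the set of means its compact weak\* topology. Let $\mathcal M$ be the closed set of pairs $(m,x)$, with $m$ a mean and $x\in X$, such that
$$m(f\circ r)=f(x)\qquad\text{for all }f\in C_0(X).$$
Equivalently, $m(r^{-1}(W))=1$ for every neighbourhood $W$ of $x$. The mean determines $x$, so we write $m$ for the pair and put $\pi(m)=x$. The map $\pi$ is proper. Each fibre $\mathcal M_x$ is compact and convex, and contains the point mass at $x$.

For a bisection $S$ and $f\in\ell^\infty(\mathcal G)$, put $f^S(\omega)=f(S\omega)$ where this is defined, and $f^S(\omega)=0$ elsewhere. For $\gamma\in S$ and $m\in\mathcal M_{s(\gamma)}$, define
$$(\gamma m)(f)=m(f^S).$$
This does not depend on $S$, since two bisections containing $\gamma$ agree over a neighbourhood of $s(\gamma)$. The formula makes $\mathcal M$ a $\mathcal G$-space, with arrows acting by affine homeomorphisms between fibres.

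Hahn–Banach separation and (P) give:

**(S)** Let $Z\subseteq\mathcal M$ be closed with $\pi(Z)=X$, and let $m\in\mathcal M_x\setminus\overline{\operatorname{conv}}\,Z_x$. Then there are a real $f\in\ell^\infty(\mathcal G)$, a number $c$, and an open neighbourhood $W$ of $x$ such that $m(f)>c$ and $z(f)<c$ for all $z\in Z_W$.

By Zorn's lemma and compactness of the fibres, there is a minimal member $K$ among the closed invariant subsets of $\mathcal M$ all of whose fibres are nonempty and convex. Fix such a $K$, and put
$$Y^0=\bigcup_{x\in X}\operatorname{ext}K_x,\qquad Y=\overline{Y^0}.$$
Both sets are invariant, and they meet every fibre by the Krein–Milman theorem. So $Y$ is a $\mathcal G$-space.

Choose points $y_x\in Y_x$ arbitrarily, and define $\theta\colon\mathcal G\to Y$ by $\theta(\omega)=\omega y_{s(\omega)}$. Then
$$\pi(\theta(\omega))=r(\omega),\qquad\theta(\gamma\omega)=\gamma\theta(\omega).$$

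**Lemma 3.1.** *Every closed invariant set $Z\subseteq K$ with $\pi(Z)=X$ contains $Y^0$.*

*Proof.* The set $\bigcup_x\overline{\operatorname{conv}}\,Z_x$ is invariant, and it is closed by (S). It equals $K$ by minimality. Milman's converse to the Krein–Milman theorem gives $\operatorname{ext}K_x\subseteq Z_x$. ∎

### Translates with a common point

**Lemma 3.2.** *Let $V\subseteq X$ be open, let $U\subseteq Y_V$ be nonempty and open, and let $0<\varepsilon<1$. There are an open set $W\subseteq X$ and bisections $B_1,\dots,B_n$, $n\ge1$, with $s(B_i)=W$ and $r(B_i)\subseteq V$, such that the open sets*
$$U_i=\{y\in Y_W: B_iy\in U\}$$
*satisfy:*

1. *$U_1\cap\dots\cap U_n\ne\emptyset$;*
2. *each $y\in Y_W$ lies outside $U_i$ for at most $\varepsilon n$ indices $i$.*

*Proof.* Put $\delta=\varepsilon/2$. Choose $e\in U\cap Y^0$ and $\varphi\in C_c(Y)$ with $0\le\varphi\le1_U$ and $\varphi(e)=1$.

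We claim that $e$ has an open neighbourhood $O$ in $K$ with the following property: every Radon probability measure $\nu$ on a fibre of $Y$ whose barycentre lies in $O$ satisfies $\int\varphi\,d\nu>1-\delta$.

Otherwise there is a net of probability measures $\nu_\alpha$ on fibres of $Y$, with barycentres tending to $e$ and $\int\varphi\,d\nu_\alpha\le1-\delta$. For each compact neighbourhood $C$ of $\pi(e)$, these measures are eventually carried by the compact set $Y_C$. So they have a cluster point, which is a probability measure on $Y_{\pi(e)}$ with barycentre $e$. Since $e$ is extreme, this measure is the point mass at $e$. This contradicts $\varphi(e)=1$ and proves the claim.

The set $K\setminus\mathcal GO$ is closed and invariant, and it omits $e$. By Lemma 3.1 it misses some fibre $K_x$. Hence, for every probability measure $\nu$ on $Y_x$, some $\gamma\in\mathcal G_x$ moves the barycentre of $\nu$ into $O$. For this $\gamma$,
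$$\int\varphi(\gamma y)\,d\nu(y)>1-\delta.$$

It follows that the convex hull of the functions $y\mapsto\varphi(\gamma y)$, $\gamma\in\mathcal G_x$, meets the open convex set $\{\psi\in C(Y_x,\mathbb R):\psi>1-\delta\}$. Indeed, a separating functional would, after normalization, be a probability measure for which the last inequality fails for every $\gamma$. Taking rational weights and allowing repetitions, we find $\gamma_1,\dots,\gamma_N\in\mathcal G_x$ with
$$\frac1N\sum_{i=1}^N\varphi(\gamma_iy)>1-\delta\qquad(y\in Y_x).$$

Choose bisections $B_i\ni\gamma_i$ with a common source $W$. By (P), we may shrink $W$ around $x$ so that $\frac1N\sum_i\varphi(B_iy)>1-\delta$ on $Y_W$. Each $y\in Y_W$ then lies outside at most $\delta N$ of the sets $U_i$.

Fix $y_0\in Y_x$ and retain only the indices with $y_0\in U_i$. Their number $n$ is at least $(1-\delta)N$, so $\delta N\le\varepsilon n$. This gives (1) and (2). The retained arrows have range in $V$, so shrinking $W$ around $x$ once more gives $r(B_i)\subseteq V$. ∎

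### Singularity and Følner sets

**Lemma 3.3.** *For distinct $e,e'\in Y^0$ there is $D\subseteq\mathcal G$ with $e(D)=1$ and $e'(D)=0$.*

*Proof.* For $f\in\ell^\infty(\mathcal G)$, put $\tilde f(\omega)=\theta(\omega)(f)$. For $m\in\mathcal M_x$, define a mean $Pm$ by $(Pm)(f)=m(\tilde f)$.

The map $f\mapsto\tilde f$ fixes $g\circ r$ for $g\in C_0(X)$, so $Pm\in\mathcal M_x$. In fact $Pm\in K_x$. Otherwise (S), applied to $K$, gives $f,c,W$ with $m(\tilde f)>c$ and $\tilde f<c$ on $r^{-1}(W)$, which is impossible.

The map $P\colon\mathcal M\to K$ is continuous and affine on fibres. It is equivariant because $(\tilde f)^S=\widetilde{f^S}$ on $r^{-1}(s(S))$. Its fixed points therefore form a closed invariant subset of $K$ with convex fibres. These fibres are nonempty by the Markov–Kakutani theorem. By minimality, $P$ is the identity on $K$.

If $e(D)>0$, the conditional mean $e_D(f)=e(1_Df)/e(D)$ belongs to $\mathcal M_{\pi(e)}$. We claim that $Pe_D=e$. This is clear if $e(D)=1$. Otherwise it follows from extremality of $e$ and
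$$e=Pe=e(D)\,Pe_D+e(D^c)\,Pe_{D^c}.$$
The same statement holds for $e'$.

Choose a real $f$ and a number $c$ with $e(f)>c>e'(f)$, and let $D=\{\tilde f>c\}$. If $e(D^c)>0$, then $e(f)=e_{D^c}(\tilde f)\le c$. If $e'(D)>0$, then $e'(f)=e'_D(\tilde f)\ge c$. Both are impossible. ∎

**Lemma 3.4.** *Suppose the bisections $S_1,\dots,S_k$ are defined at $m\in\mathcal M$ and fix it. Let $m(D)=1$ and $\delta>0$. There are $z\in X$ and a nonempty finite set $F\subseteq D\cap\mathcal G_z$, on which all the $S_j$ are defined, such that*
$$\partial F=\{\omega\in F:S_j\omega\notin F\text{ for some }j\}$$
*satisfies $|\partial F|<\delta|F|$.*

*Proof.* This is the Day–Namioka argument [Na]. Shrinking $D$, we may assume that all the $S_j$ are defined on $D$. The mean $m$ is a weak\* limit of finitely supported probability measures $\mu_\alpha$ on $D$. For each $j$, $S_j\mu_\alpha-\mu_\alpha\to0$ weakly in $\ell^1(\mathcal G)$. By Mazur's theorem, some finitely supported probability measure $\mu$ on $D$ satisfies $\sum_j\|S_j\mu-\mu\|_1<\delta$.

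Put $F_t=\{\mu>t\}$. Since each map $\omega\mapsto S_j\omega$ is injective,
$$\int_0^\infty\sum_j|S_jF_t\,\triangle\,F_t|\,dt<\delta\int_0^\infty|F_t|\,dt.$$
These maps also preserve each source fibre. So some $F=F_t\cap\mathcal G_z$ satisfies $\sum_j|S_jF\triangle F|<\delta|F|$. ∎

## 4. Topological freeness gives the intersection property

**Lemma 4.1.** *Let $Z$ be a topologically free $\mathcal G$-space, $C\subseteq\mathcal G\setminus X$ compact, and $V\subseteq X$ nonempty and open. There is a nonempty open set $U\subseteq Z_V$ with $CU\cap U=\emptyset$.*

*Proof.* Write $C$ as a finite union of compact sets $C_j$ contained in bisections $S_j\subseteq\mathcal G\setminus X$. Start with $U=Z_V$ and shrink it once for each $j$, as follows. If $\pi(U)\not\subseteq s(C_j)$, remove $\pi^{-1}(s(C_j))$ from $U$. Otherwise $S_j$ is defined on $U$, and it moves some point of $U$ by topological freeness. Replace $U$ by a smaller neighbourhood of this point that is disjoint from its image under $S_j$. ∎

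**Lemma 4.2.** *Let $U,\varepsilon,W,B_1,\dots,B_n$ be as in Lemma 3.2. Let $h\in C_c(W)$ with $0\le h\le1$, and put $v_i=h_{B_i}$. If $a\in C_c(\mathcal G)$ satisfies $(\operatorname{supp}a)U\cap U=\emptyset$, then*
$$\Big\|\frac1n\sum_{i=1}^nv_i^*av_i\Big\|_p\le(\varepsilon^{1/p}+\varepsilon^{1/p'})\|a\|_p\qquad(1<p<\infty).$$

*Proof.* We omit $\lambda$ from the notation. Let $Q$ be multiplication by the indicator function of $\{\omega:\theta(\omega)\notin U\}$. The hypothesis gives $(1-Q)a(1-Q)=0$, so $a=aQ+Qa(1-Q)$. For $\xi,\eta\in c_{00}(\mathcal G)$ it follows that
$$|\langle av_i\xi,v_i\eta\rangle|\le\|a\|_p\big(\|Qv_i\xi\|_p\|\eta\|_{p'}+\|\xi\|_p\|Qv_i\eta\|_{p'}\big).$$
By Lemma 3.2(2),
$$\frac1n\sum_i\|Qv_i\xi\|_p^p\le\sum_{r(\omega)\in W}|\xi(\omega)|^p\,\frac{|\{i:\theta(\omega)\notin U_i\}|}{n}\le\varepsilon\|\xi\|_p^p.$$
The same holds for $\eta$ with exponent $p'$. Average the first inequality over $i$ and apply Jensen's inequality. ∎

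**Proposition 4.3.** *Let $A$ satisfy (A1). Then $A$ has the intersection property in each of the following cases:*

1. *$Y$ is topologically free and $A$ satisfies (A3);*
2. *$\mathcal G$ is effective (see [BKM]).*

*Proof.* Let $I$ be an ideal containing some $b_0\ne0$. Choose a nonempty bisection $S$ on which $\hat b_0$ does not vanish. For $v\in C_c(S^{-1})$ and $\gamma\in S$, continuity gives
$$\widehat{b_0v}(r(\gamma))=\hat b_0(\gamma)v(\gamma^{-1}).$$
For suitable $v$, the element $b=b_0v\in I$ is therefore such that $f=\hat b|_X\in C_0(X)$ equals $1$ on a nonempty open set $V$.

Choose $c\in C_c(\mathcal G)$ with $\|b-c\|<1/4$. Since $X$ is clopen, $a=c-c|_X$ belongs to $C_c(\mathcal G\setminus X)$. By (A1), $\|c|_X-f\|<1/4$. Hence
$$\|b-f-a\|<1/2.$$

In case (1), Lemma 4.1 gives a nonempty open $U\subseteq Y_V$ with $(\operatorname{supp}a)U\cap U=\emptyset$. Apply Lemmas 3.2 and 4.2, choosing $h$ equal to $1$ on a nonempty open set. The map $\Phi(u)=\frac1n\sum_iv_i^*uv_i$ is a contraction on $A$ and preserves $I$. We have $\Phi(f)=h^2$ because $r(B_i)\subseteq V$. If $\varepsilon$ was chosen small enough, then $\|\Phi(a)\|<1/2$ by (A3). Thus $\|\Phi(b)-h^2\|<1$.

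In case (2), apply Lemma 4.1 to $Z=X$. Choose $h\in C_c(U)$ with $0\le h\le1$ and $h=1$ on a nonempty open set. Then $hah=0$, so $\|hbh-h^2\|<1/2$.

In both cases the image of $h^2$ in $A/I$ has norm less than $1$. Choose a nonzero $k\in C_c(X)$ with $kh^2=k$. Its image in $A/I$ must be zero, so $k\in I$. ∎

## 5. Compactly supported obstructions

For a $\mathcal G$-space $Z$, the algebra $C_c(\mathcal G)$ acts on $c_{00}(Z)$ by
$$\rho_Z(a)\delta_z=\sum_{\gamma\in\mathcal G_{\pi(z)}}a(\gamma)\delta_{\gamma z}.$$
Let $J_Z=\ker\rho_Z$, a two-sided ideal of $C_c(\mathcal G)$. The diagonal coefficients of $\rho_Z$ are
$$\phi_z(a)=\sum_{\gamma z=z}a(\gamma).$$

**Lemma 5.1.** *Let $A$ satisfy (A1). Suppose that every fibre $Z_x$ contains a point $z$ for which $\phi_z$ is bounded in the norm of $A$. Then the closure of $J_Z$ is an ideal of $A$ having zero intersection with $C_0(X)$.*

*Proof.* The closure is an ideal because $C_c(\mathcal G)$ is dense. The continuous extension of $\phi_z$ vanishes on this ideal, and it restricts to evaluation at $x$ on $C_0(X)$. ∎

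**Lemma 5.2.** *Under (A2), $|\phi_e(a)|\le\|a\|$ for every $e\in Y^0$ and $a\in C_c(\mathcal G)$.*

*Proof.* Put $x=\pi(e)$, and let $\gamma_1,\dots,\gamma_l$ be the points of $\operatorname{supp}a\cap\mathcal G_x$. Given $\delta>0$, choose disjoint bisections $S_j\ni\gamma_j$ on which $|a-a(\gamma_j)|<\delta$. By compactness of $\operatorname{supp}a$, there is an open neighbourhood $W\subseteq\bigcap_js(S_j)$ of $x$ with $\operatorname{supp}a\cap s^{-1}(W)\subseteq\bigcup_jS_j$.

For each $j$ with $\gamma_je\ne e$, Lemma 3.3 gives a set $D_j$ with $e(D_j)=1$ and $(\gamma_je)(D_j)=0$. Put
$$D=\{\omega\in r^{-1}(W):\ \omega\in D_j\text{ and }S_j\omega\notin D_j\text{ for all such }j\}.$$
Then $e(D)=1$, and $S_jD\cap D=\emptyset$ for these $j$.

Apply Lemma 3.4 to $e$, $D$, $\delta$ and the remaining $S_j$, obtaining a finite set $F\subseteq D$. We have
$$\frac{\langle\lambda(a)1_F,1_F\rangle}{|F|}=\sum_{j=1}^l\frac1{|F|}\sum_{\substack{\omega\in F\\S_j\omega\in F}}a\big(S_j(r(\omega))\big).$$
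The $j$-th term is zero if $\gamma_je\ne e$. Otherwise it differs from $a(\gamma_j)$ by at most $\delta(1+|a(\gamma_j)|)$. Apply (A2) and let $\delta\to0$. ∎

It remains to find nonzero elements of $J_Y$. The next lemma reduces this to a problem on a single source fibre.

**Lemma 5.3.** *Let $z\in X$. Suppose that $\xi\in c_{00}(\mathcal G_z)$ has sum zero on every coset $\omega N_y$, where $\omega\in\mathcal G_z$ and $y\in Y_z$. Then some $a\in J_Y$ satisfies $a|_{\mathcal G_z}=\xi$.*

*Proof.* For $\omega\in\operatorname{supp}\xi$, choose bisections $B_\omega\ni\omega$ with a common source $W$. Fix $y\in Y_z$. If $\omega$ and $\omega'$ lie in the same coset of $N_y$, then $B_\omega y'=B_{\omega'}y'$ for all $y'$ near $y$. Hence
$$\sum_\omega\xi(\omega)\delta_{B_\omega y'}=0$$
for all $y'$ near $y$. By (P), this identity holds throughout $Y_W$ after shrinking $W$ around $z$. Take $h\in C_c(W)$ with $h(z)=1$, and put $a=\sum_\omega\xi(\omega)h_{B_\omega}$. ∎

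**Proposition 5.4.** *If $Y$ is not topologically free, then there are $z\in X$ and a nonzero integer-valued $\xi$ as in Lemma 5.3. In particular, $J_Y\ne0$.*

*Proof.* Call $(U;S_1,\dots,S_k)$ a *fixing system* if $U\subseteq Y$ is nonempty and open, and the bisections $S_j$ are defined on $U$ and fix it pointwise. Its *groups* are
$$L(x)=\langle S_1(x),\dots,S_k(x)\rangle\le\mathcal G_x^x,\qquad x\in\pi(U).$$
Note that $L(\pi(y))\le N_y$ for $y\in U$.

**Case 1: there is a fixing system all of whose groups are infinite.**

Apply Lemma 3.2 to its open set $U$, with $V=X$ and $\varepsilon=1/2$. The sets $U_1,\dots,U_n$ cover $Y_W$ and have a common point $y_0$. Put $S_{ij}=B_i^{-1}S_jB_i$. For each $i$, $(U_i;S_{i1},\dots,S_{ik})$ is a fixing system. Its groups $L_i(x)$ are conjugate to groups of the original system, so they are infinite.

All the $S_{ij}$ fix the mean $y_0$. Lemma 3.4, applied to these bisections and $D=r^{-1}(W)$, gives $z\in X$ and a finite set $F\subseteq\mathcal G_z$ with
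$$r(F)\subseteq W,\qquad n|\partial F|<|F|.$$

An *$i$-block* is a set $L_i(r(\omega))\,\omega$ with $\omega\in\mathcal G_z$ and $r(\omega)\in\pi(U_i)$. Blocks are infinite, and for fixed $i$, distinct $i$-blocks are disjoint.

Every block $C=L_i(x)\omega$ that meets $F$ also meets $\partial F$. Otherwise each generator $S_{ij}(x)$ would map the nonempty finite set $C\cap F$ into itself, and hence onto itself. This set would then be $L_i(x)$-invariant, and so equal to the infinite set $C$.

Consequently, counting over all $i$, at most $n|\partial F|<|F|$ blocks meet $F$. Requiring a function on $F$ to have sum zero on every block therefore imposes fewer than $|F|$ homogeneous linear equations with integer coefficients. Let $\xi$ be a nonzero integer solution, extended by zero off $F$.

Consider a coset $\omega N_y=N_{\omega y}\,\omega$ that meets $F$, where $y\in Y_z$. Then $r(\omega)\in W$, so $\omega y\in U_i$ for some $i$. Thus $L_i(r(\omega))\le N_{\omega y}$, and the coset is a disjoint union of $i$-blocks. So $\xi$ has sum zero on it, as required.

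**Case 2: every fixing system has at least one finite group.**

Since $Y$ is not topologically free and $X$ is closed, there is a fixing system $(U;S)$ with $S\cap X=\emptyset$. Apply Lemma 3.2 with $V=X$ and $\varepsilon=1/3$. The bisection $T_i=B_i^{-1}SB_i$ fixes $U_i$ pointwise, so $(\bigcap_iU_i;T_1,\dots,T_n)$ is a fixing system.

Hence there is $z\in\pi(\bigcap_iU_i)$ such that the elements $t_i=T_i(z)$ generate a finite group $H\le\mathcal G_z^z$. No $t_i$ is the identity, since each is conjugate to an element of $S$. By Lemma 3.2(2), for every $y\in Y_z$ we have $t_i\in N_y$ for at least $2n/3$ indices $i$.

The subgroups $H\cap N_y$, $y\in Y_z$, form a finite family that is invariant under conjugation by $H$. Let $\Sigma$ be the disjoint union of the corresponding left coset spaces of $H$. Every point of $\Sigma$ is fixed by $t_i$ for at least $2n/3$ indices $i$. So the element
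$$t=\frac1n\sum_it_i\in\mathbb C[H]$$
acts on $\ell^1(\Sigma)$ at distance at most $2/3$ from the identity. All its eigenvalues there have positive real part.

Suppose $\mathbb C[H]$ acted faithfully on $\ell^1(\Sigma)$. Then $t$ would have the same minimal polynomial, and hence the same set of eigenvalues, in the regular representation of $H$. But its trace in the regular representation is zero, since no $t_i$ is the identity. This is a contradiction.

Hence some nonzero $\xi\in\mathbb C[H]$ acts as zero on $\ell^1(\Sigma)$. The equations involved have integer coefficients, so we may take $\xi\in\mathbb Z[H]$. It has sum zero on every left coset of every $H\cap N_y$ in $H$. Each set $\omega N_y\cap H$ is either empty or such a coset. Thus $\xi$, extended by zero to $\mathcal G_z$, has the required property. ∎

## 6. Proofs of the main results

**Theorem 6.1.** *Let $A$ satisfy (A1)–(A3). The following are equivalent:*

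1. *$Y$ is topologically free;*
2. *$A$ has the intersection property;*
3. *$J_Y=0$.*

*Proof.* Proposition 4.3 gives (1)⇒(2). Lemmas 5.1 and 5.2 give (2)⇒(3). Proposition 5.4 gives (3)⇒(1). ∎

**Proof of Theorem B.** The space $Y$ was chosen independently of any norm. By Lemma 2.1, Theorem 6.1 applies to all the algebras in part (1), including $C^*_r(\mathcal G)$. Together with Lemma 2.3, this proves part (1).

Now let $E$ have a trivial index. For $x\in X$, put $\Gamma=\mathcal G_x^x$. We claim that
$$|\phi_x(a)|=\Big|\sum_{\gamma\in\Gamma}a(\gamma)\Big|\le\|a\|_E\qquad(a\in C_c(\mathcal G)).\tag{6.1}$$
If $\Gamma$ is finite, this is (A2) with $F=\Gamma$. If $\Gamma$ is infinite, it follows from Lemma 2.2, because the compression of $\lambda(a)$ to $c_{00}(\Gamma)$ is convolution by $a|_\Gamma$.

By Lemma 5.1, the closure of $J_X$ has zero intersection with $C_0(X)$. If $\mathcal G$ is not effective, choose a nonempty bisection $S$ contained in the isotropy and disjoint from $X$. For nonzero $h\in C_c(s(S))$, the function $h-h_S$ is a nonzero element of $J_X$. So the intersection property fails. Proposition 4.3(2) gives the converse, and Lemma 2.3 gives the statement about simplicity. ∎

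For a group $G$ we use two standard facts. First, the stabilizer of any $y\in Y$ is amenable, since it fixes a mean on $G$ and acts freely on $G$. Second, if $H\le G$ is amenable, then (A2) applied to Følner sets of $H$ shows that
$$\psi_H(a)=\sum_{g\in H}a(g)\quad\text{satisfies}\quad|\psi_H(a)|\le\|a\|.\tag{6.2}$$

**Proof of Theorem C.** (1) By Theorem 6.1, $J_Y\ne0$. By Lemmas 2.1, 5.1 and 5.2, any nonzero $a\in J_Y$ has the required properties.

(2) Suppose $G$ is not C\*-simple. By Lemma 2.3 and Theorem 6.1, $Y$ is not topologically free. Since $X$ is a point, Proposition 5.4 and Lemma 5.3 give a nonzero element of $\mathbb Z[G]\cap J_Y$. It annihilates $\mathbb Z[G/H]$, where $H$ is the amenable stabilizer of any point of $Y$. It generates a proper ideal of $C^*_r(G)$, as in (1).

Conversely, suppose $H$ is amenable and $\mathbb Z[G/H]$ is not faithful. The annihilator of $\mathbb C[G/H]$ is then a nonzero ideal of $\mathbb C[G]$ on which $\psi_H$ vanishes. Since $\psi_H(1)=1$, (6.2) shows that its closure in $C^*_r(G)$ is proper. ∎

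**Proof of Theorem A.** Part (1), and its version for $B^{p,*}_r(G)$, follow from Theorem B, since a nontrivial group is not effective. Part (3) is Lemma 2.2.

For (2), let $A$ be $F^E_r(G)$ or $B^{p,*}_r(G)$. It has the unital trace $\tau(b)=\hat b(1)$. If $E$ has a trivial index, the augmentation is a second unital trace, by (6.1). If $N\neq\{1\}$ is an amenable normal subgroup, then $\psi_N$ is a second unital trace, by (6.2).

In the remaining case, $A$ satisfies (A3). The kernel of the action of $G$ on $Y$ is amenable and normal, and hence trivial. So each $g\ne1$ admits a nonempty open set $U\subseteq Y$ with $gU\cap U=\emptyset$. By Lemma 4.2 with $h=1$, and by (A3), there are averages of conjugates of $g$ with arbitrarily small norm in $A$. Every bounded trace therefore vanishes on $g$, and $\tau$ is the only unital trace. ∎

**Proof of Corollary D.** (1) We use two classical facts. The Boyd indices of an Orlicz sequence norm are the indices $\alpha_M,\beta_M$ of $M$ at zero, as defined in [LT, vol. I, Theorem 4.a.9]; see [Bo2] and [LT, vol. II, §2.b]. The space $\ell^M$ is reflexive exactly when $1<\alpha_M\le\beta_M<\infty$ [LT, vol. I, §§4.a–4.b]. Now apply Theorem A(1).

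(2) Here $\|\xi\|_E^p=\sum_k\xi^\downarrow(k)^p\beta_k$. Summation by parts gives
$$\|\xi^{\oplus n}\|_E^p=\sum_k\big(\xi^\downarrow(k)^p-\xi^\downarrow(k+1)^p\big)\,\sigma(nk).$$
Comparing with $n=1$ and testing on indicator functions, we obtain
$$c_n^p=\inf_k\frac{\sigma(nk)}{\sigma(k)},\qquad d_n^p=\sup_k\frac{\sigma(nk)}{\sigma(k)}.$$
The indices are nontrivial exactly when $1<c_n\le d_n<n$ for some $n$. Apply Theorem A(1). ∎
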